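# Spectrality of products with a convex factor: dimensions up to five and all lattice Voronoi cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenfeld and Lev proved that if $A$ is a convex polygon, then $A\times B$ is spectral if and only if $A$ and $B$ are. They asked for the same result in higher dimensions. We prove it for every convex body $A$ of dimension at most five, and in every dimension for zonotopes and for affine images of lattice Voronoi cells. The remaining cases would follow from Voronoi's conjecture on parallelohedra. The second factor may be an arbitrary finite measure. We also describe all spectra of the product when $A$ is the Voronoi cell of an indecomposable lattice. In particular, such a cell has a unique spectrum up to translation.

## 1. Introduction

Write $e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}$. A finite positive Borel measure $\rho\ne0$ is *spectral*, with *spectrum* $\Lambda$, if $\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthogonal basis of $L^2(\rho)$. A bounded set $A$ of positive measure is spectral if $\mathcal L_A$, Lebesgue measure restricted to $A$, is spectral. A product of spectral measures is spectral. The product problem asks for the converse.

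### Previous results

Greenfeld and Lev proved that spectrality of $A\times B$ implies spectrality of both factors when $A$ is an interval [GL16] (see also [K]) and when $A$ is a convex polygon [GL20, Theorem 2.3]. They posed the case of convex polytopes in $\mathbb R^n$, $n\ge3$, as [GL20, Problem 8.1].

After the proof of Fuglede's conjecture for convex bodies [LM], Kolountzakis, Lev and Matolcsi settled one half of this problem: if $A$ is a convex body and $A\times B$ is spectral, then $A$ is spectral [KLM, Theorem 1.6]. Their theorem does not give the spectrality of $B$. For general sets the converse is false, by an example of Somlai [S].

Kolountzakis, Lai, Lai and Li [KLLL] allowed an arbitrary measure as the second factor when the Fourier zeros of the first factor, together with $0$, form a group. They deduced the case of parallelepipeds. Zhou [Z] described all spectra under the same group hypothesis. Some nonconvex first factors are treated in [K, KLLL, RV].

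Thus, to my knowledge, among convex tiles $A$ the spectrality of $B$ was known only for affine images of products of intervals and hexagons. It was open already for the rhombic dodecahedron and the truncated octahedron. Uniqueness of the spectrum of an indecomposable spectral convex polytope was known in dimensions two and three [GL17, Theorems 1.3 and 1.4].

### New results

The *Voronoi cell* of a full-rank lattice $L\subset\mathbb R^n$ is
$$P=\{x:\ |x|\le|x-\ell|\text{ for all }\ell\in L\}.$$
It tiles by $L$, so the dual lattice $L^*$ is a spectrum for it [F].

Call a convex body *admissible* if it either does not tile by translations or is an invertible affine image of a lattice Voronoi cell. Voronoi's conjecture says that every convex body is admissible. This is a theorem for $n\le4$ (Delone [D]), for $n=5$ (Garber [G]), and for zonotopes of any dimension (Erdahl [E]).

**Theorem 1.** *Let $A\subset\mathbb R^n$ be an admissible convex body and $\nu\neq0$ a finite positive Borel measure on $\mathbb R^m$. Then $\mathcal L_A\times\nu$ is spectral if and only if $A$ and $\nu$ are spectral.*

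*In particular, let $B\subset\mathbb R^m$ be bounded and of positive measure. Then $A\times B$ is spectral if and only if $A$ and $B$ are spectral, in each of the following cases:*

1. *$A$ is any convex body in $\mathbb R^n$ with $n\le5$;*
2. *$A$ is a zonotope of any dimension;*
3. *$A$ is an affine image of a lattice Voronoi cell of any dimension.*

This solves [GL20, Problem 8.1] for $n=3,4,5$. For arbitrary convex bodies in dimension $n\ge6$ it reduces the problem to Voronoi's conjecture, which is open. I do not remove that condition.

A lattice is *indecomposable* if it is not the sum of two nonzero, mutually orthogonal sublattices.

**Theorem 2.** *Let $P$ be the Voronoi cell of an indecomposable lattice $L\subset\mathbb R^n$, and let $\nu$ be as above. A countable set $\Lambda\subset\mathbb R^n\times\mathbb R^m$ is a spectrum of $\mathcal L_P\times\nu$ if and only if, for every set $\Theta$ of representatives of $\mathbb R^n/L^*$, the family*
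$$(e_v)_{(u,v)\in\Lambda,\ u\in\Theta}$$
*is an orthogonal basis of $L^2(\nu)$.*

**Corollary 3.** *For such a cell $P$, the only spectra are the translates of $L^*$, and the only sets $T$ for which $P+T$ is a tiling are the translates of $L$.*

The proof uses neither the Fourier asymptotics nor the windows of [GL20]. Section 2 proves a spanning property of Delaunay triangles, related in spirit to the reducibility criteria of Ordine and Magazinov [M]. Section 3 works with a vector-valued form of the local translation groups that go back to Fuglede [F], and transfers an integral identity from $P$ to its lower-dimensional faces. Section 4 deduces the three results.

## 2. Delaunay triangles of an indecomposable lattice

Let $N(x)$ be the set of points of $L$ nearest to $x$, so that $\ell\in N(x)$ if and only if $x\in P+\ell$. The polytopes $\operatorname{conv}N(x)$ are the *Delaunay cells*. We use the following standard facts (see [DL, Chapter 13]).

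**(V1)** The vertex set of $\operatorname{conv}N(x)$ is $N(x)$, and every face of a Delaunay cell is a Delaunay cell. To a $k$-dimensional face $E$ of $P$ assign its *dual cell* $\operatorname{conv}N(x)$, where $x\in\operatorname{relint}E$. This is an inclusion-reversing bijection onto the $(n-k)$-dimensional Delaunay cells with vertex $0$. The face $E$ is orthogonal to its dual cell, and is the intersection of the sets $P+\ell$ over the vertices $\ell$ of that cell.

**(V2)** Call $r\in L\setminus\{0\}$ a *facet vector* if $N(r/2)=\{0,r\}$. The facets of $P$ are the sets
$$F_r=\{x\in P:\ 2\langle x,r\rangle=|r|^2\}$$
with $r$ a facet vector, and $F_r-r=F_{-r}$. The facet vectors generate $L$.

**(V3)** Every two-dimensional Delaunay cell is a rectangle or an acute triangle.

**Proposition 4.** *Let $L\subset\mathbb R^n$ be indecomposable, $n\ge2$. Let $\Gamma$ be a proper subgroup of $L$ and $t$ a shortest vector of $L\setminus\Gamma$. Call a Delaunay triangle marked if the difference of two of its vertices lies in $t+\Gamma$. Then the edge vectors of the marked triangles span $\mathbb R^n$.*

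*Proof.* Suppose that $w\ne0$ is orthogonal to every marked triangle.

**Step 1: the facet $F_t$.** If $b\in L\setminus\{0,t\}$ and $|b-t/2|\le|t/2|$, then $|b|^2+|t-b|^2\le|t|^2$. Both $b$ and $t-b$ then lie in $\Gamma$, which is impossible. So $t$ is a facet vector.

The facets of $F_t$ are dual to the Delaunay polygons with edge $[0,t]$. Suppose that such a polygon is a rectangle, with vertex set
$$Q_s=\{0,s,t,s+t\},\qquad s\perp t.$$
Its dual face $G_s$ has outer normal $s$ in $F_t$ and is symmetric about $x_s=(s+t)/2$. In particular $N(x_s)=Q_s$.

If all these polygons were rectangles, the inequalities $|2\langle x,t\rangle|\le|t|^2$ and $2\langle x,s\rangle\le|s|^2$ would define the prism $\operatorname{conv}(F_t\cup F_{-t})\subset P$. They hold on $P$, so $P$ would equal this prism. Every facet vector other than $\pm t$ would then be orthogonal to $t$, and $L$ would be decomposable. Hence one of the polygons is a triangle, and $w\perp t$.

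Put
$$S=\{s:\ \operatorname{conv}Q_s\text{ is a Delaunay rectangle},\ \langle s,w\rangle\ne0\},\qquad R=\operatorname{span}S.$$
The set $S$ is finite, and $S=-S$ because $Q_{-s}=Q_s-s$. Every facet of $F_t$ other than the $G_s$, $s\in S$, is parallel to $w$. Apply the divergence theorem on $F_t$ to the derivative of $x\mapsto x-t/2$ in the direction $w$. This gives
$$\operatorname{vol}_{n-1}(F_t)\,w=\sum_{s\in S}\frac{\langle w,s\rangle}{|s|}\operatorname{vol}_{n-2}(G_s)\,\frac s2 .$$
Thus $w\in R$ and $S\neq\emptyset$. Also $t\in R^\perp$. By indecomposability,
$$L'=(L\cap R)+(L\cap R^\perp)$$
is a proper subgroup of $L$.

**Step 2: an extremal pair.** For $s\in S$ define
$$q_s(b)=|b-x_s|^2-|x_s|^2=|b|^2-\langle b,s+t\rangle .$$
On $L$ this function is nonnegative and vanishes exactly on $Q_s$. Choose $(s,a)\in S\times(L\setminus L')$ minimizing $q_s(a)$.

Since $a\notin R^\perp$, some $s'\in S$ has $\langle a,s'\rangle>0$. Minimality gives $\langle a,s\rangle\ge\langle a,s'\rangle>0$. The pair $(-s,a-s)$ is also minimizing, since $q_{-s}(a-s)=q_s(a)$. Applying the same argument to it, we obtain
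$$0<\langle a,s\rangle<|s|^2. \tag{1}$$
As $\langle s,w\rangle\ne0$, we may choose between these two pairs so that
$$\langle a,w\rangle\ne0. \tag{2}$$

For $b\in L\cap R^\perp$ we have $a-b\notin L'$, so $q_s(a-b)\ge q_s(a)$. That is,
$$\langle a-t/2,\,b\rangle\le|b|^2/2\qquad(b\in L\cap R^\perp). \tag{3}$$
Taking $b=\pm t$ gives $0\le\langle a,t\rangle\le|t|^2$.

**Step 3: two empty balls.** Let $p\in\{0,t\}$, and let $b\in L$ lie in the closed ball with diameter $[p,a]$. This means $\langle b-p,b-a\rangle\le0$. The reflected point $b'=p+a-b$ lies in the same ball, and
$$q_s(b)+q_s(b')=q_s(a)+2\langle b-p,b-a\rangle\le q_s(a).$$
One of $b,b'$ lies outside $L'$, so by minimality the other lies in $Q_s$. Hence the lattice points in this ball are the points of $Q_s$ in it, together with their reflections.

Suppose that $\langle a,t\rangle=|t|^2$. By (1), the ball with diameter $[0,a]$ then contains exactly the lattice points $0,t,a-t,a$, all on its boundary. They form a Delaunay rectangle. By (2) we get $a-t\in S$, contradicting $a\notin L'$.

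If $\langle a,t\rangle=0$, then $(s,a+t)$ is a minimizing pair satisfying (2), and the same contradiction follows.

So $0<\langle a,t\rangle<|t|^2$. Together with (1), this gives $\langle c-p,c-a\rangle>0$ for all $c\in Q_s\setminus\{p\}$ and $p\in\{0,t\}$. Therefore
$$N(y_0)=\{0,a\},\quad N(y_1)=\{t,a\},\qquad\text{where } y_0=\frac a2,\quad y_1=\frac{t+a}2. \tag{4}$$

**Step 4: nearest points along a triangle.** Let $\Delta=\operatorname{conv}\{x_s,y_0,y_1\}$, which is nondegenerate by (1). We claim that
$$N(x)\subset\{a\}\cup\big(R^\perp\cap(\Gamma\cup(t+\Gamma))\big)\qquad(x\in\Delta\setminus\{x_s\}). \tag{5}$$
Write $x=\alpha x_s+\beta y_0+\gamma y_1$ in barycentric coordinates. If $\alpha=0$, then (4) gives $N(x)\subset\{0,t,a\}$. So assume $0<\alpha<1$. We exclude three kinds of lattice points $b$.

*(i) $b\notin L'$ and $b\ne a$.* The affine function $y\mapsto|y-b|^2-|y-a|^2$ is nonnegative at $x_s$ by minimality, and positive at $y_0,y_1$ by (4). So it is positive at $x$.

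*(ii) $b=b_1+b_2$ with $0\ne b_1\in L\cap R$ and $b_2\in L\cap R^\perp$.* The affine function
$$y\mapsto|y-b|^2-|y-b_2|^2=|y-b_1|^2-|y|^2$$
is nonnegative at $x_s$ and positive at $y_0$. It has the same value at $y_1$ as at $y_0$, since $t\perp b_1$. So it is positive at $x$.

*(iii) $b\in R^\perp$, and neither $b$ nor $c=b-t$ lies in $\Gamma$.* Then $|b|,|c|\ge|t|$, which gives
$$\langle t,b\rangle\le|b|^2/2,\qquad-\langle t,c\rangle\le|c|^2/2 .$$
We combine these inequalities with (3) and the identity
$$2x=\alpha s+(1-\alpha)(a-t/2)+\Big(1+\frac{\gamma-\beta}2\Big)t .$$
If $\gamma\le\beta$, they give
$$|x-b|^2-|x|^2=|b|^2-2\langle x,b\rangle\ge\alpha|b|^2/2>0.$$
If $\gamma\ge\beta$, they give
$$|x-b|^2-|x-t|^2=|c|^2-2\langle x-t,c\rangle\ge\alpha|c|^2/2>0.$$

In each case $b\notin N(x)$. This proves (5).

**Step 5: a marked triangle with vertex $a$.** Let $X_0,X_1,X_2$ be the sets of $x\in\Delta$ for which $N(x)$ meets $R^\perp\cap\Gamma$, $R^\perp\cap(t+\Gamma)$ and $\{a\}$, respectively. They are closed, and they contain the sides $[x_s,y_0]$, $[x_s,y_1]$ and $[y_0,y_1]$, respectively. By (5) they cover $\Delta$.

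These sets have a common point, by the usual Sperner-type argument. Otherwise, let $z_i$ be the vertex opposite the side just assigned to $X_i$. The map
$$x\mapsto\frac{\sum_i\operatorname{dist}(x,X_i)\,z_i}{\sum_i\operatorname{dist}(x,X_i)}$$
would send $\Delta$ continuously into $\partial\Delta$ and each side into itself. Its restriction to $\partial\Delta$ would be both null-homotopic and homotopic to the identity, which is impossible.

Let $x$ be a common point. Then $x\ne x_s$, since $a\notin Q_s$. By (5), $N(x)=\{a\}\cup N'$, where $N'\subset R^\perp\cap(\Gamma\cup(t+\Gamma))$ meets both cosets. Since $a\notin R^\perp$, the cell $\operatorname{conv}N(x)$ is a pyramid with apex $a$ and base $\operatorname{conv}N'$.

The edge graph of the base is connected, so the base has an edge $[p,p']$ with $p\in\Gamma$ and $p'\in t+\Gamma$. The face $\operatorname{conv}\{p,p',a\}$ of the pyramid is a marked triangle. Hence $\langle a-p,w\rangle=0$. But $p\in R^\perp$ and $w\in R$, so this contradicts (2). ∎

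## 3. Extension spaces

Let $A\subset\mathbb R^n$ be a convex body and $\mathcal H\ne0$ a separable Hilbert space with norm $|\cdot|$. An *extension space over $A$* is a translation-invariant linear space $\mathcal E\subset L^2_{\rm loc}(\mathbb R^n;\mathcal H)$ with the following properties.

- Restriction to $A$ is a bijection from $\mathcal E$ onto $L^2(A;\mathcal H)$.
- For $f\in\mathcal E$, the quantity $\|f\|^2=\int_{A+z}|f|^2$ does not depend on $z\in\mathbb R^n$.
- The continuous functions in $\mathcal E$ are dense for this norm.

Thus $\mathcal E$ is a Hilbert space, and restriction to any translate $A+z$ is unitary onto $L^2(A+z;\mathcal H)$.

**Theorem 5.** *Let $P$ be the Voronoi cell of an indecomposable lattice $L$, and $\mathcal E$ an extension space over $P$. Then $|f|$ is $L$-periodic for every continuous $f\in\mathcal E$.*

The rest of this section proves Theorem 5.

### Projections and balanced polytopes

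For a bounded measurable set $X$, define a positive operator $\Pi_X$ on $\mathcal E$ by
$$\langle\Pi_Xf,f\rangle=\int_X|f|^2.$$
It is bounded because finitely many translates of $P$ cover $X$. It is additive in $X$, and has two further properties.

**(P1)** If $X,Y$ lie in one translate $P+z$, then $\Pi_X,\Pi_Y$ are orthogonal projections and $\Pi_X\Pi_Y=\Pi_{X\cap Y}$. Indeed, on $L^2(P+z;\mathcal H)$ they act as multiplication by indicator functions.

**(P2)** If $X,Y$ are compact, $X\cap Y$ is null, and $X-Y\subset\operatorname{int}(2P)$, then $\Pi_X\Pi_Y=0$. Indeed, by compactness there is $\delta>0$ such that the $\delta$-balls about any $x\in X$ and $y\in Y$ lie in $P+(x+y)/2$. Cut $X$ and $Y$ into finitely many pieces of diameter less than $\delta$ and apply (P1).

Integrals over a polytope are taken with respect to Lebesgue measure on its affine hull, or unit mass if it is a point. Call a polytope $E$ *$t$-balanced* if
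$$\int_E|f|^2=\int_{E-t}|f|^2\qquad\text{for all continuous }f\in\mathcal E .$$
By translation invariance, all translates of $E$ are then $t$-balanced and $(-t)$-balanced.

For a proper face $E$ of $P$, let $W_E=\operatorname{span}(E-E)$. Let $O_E(\varepsilon)$ be the closed ball of radius $\varepsilon$ about $0$ in $W_E^\perp$. If $E$ is $t$-balanced, Fubini's theorem and density give
$$\Pi_X=\Pi_{X-t}\qquad\text{for every translate $X$ of }E+O_E(\varepsilon). \tag{6}$$
If $D$ is the dual cell of $E$, then $E-D\subset P$ by (V1) and convexity. Since $D$ has nonempty interior in $W_E^\perp$,
$$E+O_E(\varepsilon)\text{ lies in a translate of $P$ for small }\varepsilon. \tag{7}$$

**Lemma 6.** *For every facet vector $t$, the facet $F_t$ is $t$-balanced.*

*Proof.* Put $\omega=t/|t|$ and fix a compact set $C\subset\operatorname{relint}F_t$. For small $\varepsilon$ the set $Y=C-[0,\varepsilon]\omega$ lies in $P$. Split $P-\varepsilon\omega$ into
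$$X=\{y\in P-\varepsilon\omega:\ \langle y,\omega\rangle\ge-|t|/2+\varepsilon^2\}$$
and its complement $Z$ in $P-\varepsilon\omega$. The set $X\cap Y$ lies in a hyperplane.

We check that $Y-X\subset\operatorname{int}(2P)$. This means that $\langle x-y,r\rangle<|r|^2$ for all $x\in Y$, $y\in X$ and all facet vectors $r$. For $r=t$ it follows from the definition of $X$. For $r\ne t$ it holds for small $\varepsilon$, because $2\langle\cdot,r\rangle<|r|^2$ on the compact set $C$, and $-2\langle\cdot,r\rangle\le|r|^2$ on $P$.

By (P2), $\Pi_X\Pi_Y=0$. Since $\Pi_X+\Pi_Z$ is the identity, we get $\Pi_Y\le\Pi_Z$, that is, $\int_Y|f|^2\le\int_Z|f|^2$.

The set $Z$ is the layer of $P-\varepsilon\omega$ of thickness $\varepsilon+\varepsilon^2$ along its facet $F_{-t}-\varepsilon\omega$. For continuous $f$, divide by $\varepsilon$ and let $\varepsilon\to0$ to obtain
$$\int_C|f|^2\le\int_{F_{-t}}|f|^2.$$
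Let $C$ exhaust $\operatorname{relint}F_t$. Exchanging $t$ and $-t$ gives the reverse inequality. ∎

Let $E'$ be a facet of a face $E$ of $P$. Call $E'$ *free in $E$* if
$$(\operatorname{relint}E')-E\subset\operatorname{int}(2P).$$

**Lemma 7.** *If a proper face $E$ of $P$ is $t$-balanced and $E'$ is free in $E$, then $E'$ is $t$-balanced.*

*Proof.* Let $\omega\in W_E$ be the outer unit normal of $E$ at $E'$. For $y\in E$ let $d(y)$ be the distance from $y$ to the affine hull of $E'$. There is a constant $M$ with
$$\operatorname{dist}(y,E')\le M\,d(y)\qquad(y\in E).$$
Indeed, the left side is convex and the right side is affine on $E$, so it suffices to choose $M$ for the vertices.

Fix a compact set $C\subset\operatorname{relint}E'$. Write $O=O_E(\varepsilon)$ and put
$$X=E+O,\qquad Y=C-[0,\varepsilon]\omega+O,\qquad Z=\{y\in E:\ d(y)\le\varepsilon\}+O .$$
For small $\varepsilon$ we have $Y\subset X$, and $X$ lies in a translate of $P$ by (7). By freeness and compactness we may also assume that $Y-(X+z)\subset\operatorname{int}(2P)$ whenever $|z|\le M\varepsilon$.

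Let $g$ be in the range of the projection $\Pi_Y$. Suppose that
$$z\in W_E,\qquad\langle z,\omega\rangle=-\varepsilon,\qquad|z|\le M\varepsilon. \tag{8}$$
Then $Y\cap(X+z)$ lies in a hyperplane. By (6) and (P2),
$$\Pi_{X+z-t}\,g=\Pi_{X+z}\,g=0.$$
So $g$ vanishes almost everywhere on $X+z-t$.

The interiors of the sets $X+z$, with $z$ as in (8), cover almost all of $X\setminus Z$. To see this, take $y\in\operatorname{relint}E$ with $d(y)>\varepsilon$, and let $y'$ be the nearest point of $E'$. Then $z=\varepsilon(y-y')/d(y)$ satisfies (8), and $y-z\in\operatorname{relint}E$. Passing to a countable subcover, we conclude that $g$ vanishes almost everywhere on $(X\setminus Z)-t$.

On the other hand, $\Pi_Y\le\Pi_X=\Pi_{X-t}$. Hence
$$\|g\|^2=\int_{X-t}|g|^2=\int_{Z-t}|g|^2 .$$
So $g$ is in the range of the projection $\Pi_{Z-t}$. This shows that $\Pi_Y\le\Pi_{Z-t}$.

Apply this inequality to a continuous $f$, divide by $\varepsilon\operatorname{vol}(O)$ (volume in $W_E^\perp$), and let $\varepsilon\to0$. Then let $C$ exhaust $\operatorname{relint}E'$. The result is
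$$\int_{E'}|f|^2\le\int_{E'-t}|f|^2.$$
The same argument with $-t$, applied to $f(\cdot-t)$, gives the reverse inequality. ∎

**Lemma 8.** *If a facet $E'$ of a face $E$ is not free in $E$, then $E'=E\cap F_r$ for a facet vector $r\in W_E$.*

*Proof.* There are $x\in\operatorname{relint}E'$, $y\in E$ and a facet vector $r$ with $\langle x-y,r\rangle\ge|r|^2$. Since $x,y\in P$, this forces $x\in F_r$ and $y\in F_{-r}$. So $E\cap F_r$ is a proper face of $E$ containing $x$, and it equals $E'$.

By (V2), the points $x-r$ and $y+r$ lie in $P$. Their midpoint $(x+y)/2$ lies in the face $E$, so both points lie in $E$. Hence $r=x-(x-r)\in W_E$. ∎

**Lemma 9.** *Let $\operatorname{conv}\{0,t,a\}$ be a Delaunay triangle. Then there are a face $E$ of $P$ with $W_E\perp\operatorname{span}\{t,a\}$, and a $t$-balanced translate $K\subset W_E$ of $E$, such that $K+O_E(\varepsilon)$ is a neighbourhood of $0$ contained in $P$ for all small $\varepsilon>0$.*

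*Proof.* The face $G$ dual to the triangle is a facet of $F_t$. The only facets of $P$ containing $G$ are $F_t$ and $F_a$, and $\langle a,t\rangle\ne0$ by (V3). By Lemma 8, $G$ is free in $F_t$. By Lemmas 6 and 7, it is $t$-balanced.

Let $E$ be a minimal nonempty $t$-balanced face of $G$. Write $E=c+K$ with $K\subset W_E$ and $c\perp W_E$. We claim that $K=-K$.

This is clear if $E$ is a point. Otherwise no facet of $E$ is free, by Lemma 7 and minimality. By Lemma 8, $K$ is then defined in $W_E$ by inequalities $2\langle y,r\rangle\le|r|^2$ with facet vectors $r\in W_E$. Since $c+K\subset P$ and $c\perp r$, the inequalities $-2\langle y,r\rangle\le|r|^2$ also hold on $K$. So $-K\subset K$, which proves the claim.

Thus $X=K+O_E(\varepsilon)$ is a symmetric convex neighbourhood of $0$. By (7), $X+z\subset P$ for some $z$. By symmetry $X-z\subset P$, and by convexity $X\subset P$. ∎

### Proof of Theorem 5

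For $n=1$ the facets are points, and Lemma 6 gives the result. Let $n\ge2$ and consider the group
$$\Gamma=\{\ell\in L:\ |f(x+\ell)|=|f(x)|\text{ for all $x$ and all continuous }f\in\mathcal E\}.$$
Suppose that $\Gamma\ne L$, and let $t$ be a shortest vector of $L\setminus\Gamma$.

By Proposition 4, there are finitely many Delaunay triangles $\operatorname{conv}\{0,t_j,a_j\}$, with $t_j\in t+\Gamma$, which together span $\mathbb R^n$. Let $E_j,K_j$ be given by Lemma 9. Then
$$\bigcap_jK_j\subset\bigcap_jW_{E_j}=\{0\}.$$
Each $K_j$ is $t_j$-balanced. Since $t_j-t\in\Gamma$, it is also $t$-balanced.

For small $\varepsilon$ put $X_j=K_j+O_{E_j}(\varepsilon)$ and $X=\bigcap_jX_j$. All the $X_j$ lie in $P$, and all the $X_j-t$ lie in $P-t$. By (P1) and (6),
$$\Pi_X=\prod_j\Pi_{X_j}=\prod_j\Pi_{X_j-t}=\Pi_{X-t}.$$
So $|f|^2$ has the same mean on $X$ as on $X-t$.

As $\varepsilon\downarrow0$, the sets $X$ are compact neighbourhoods of $0$ decreasing to $\{0\}$. Hence $|f(0)|=|f(-t)|$ for all continuous $f\in\mathcal E$. By translation invariance $t\in\Gamma$, a contradiction. ∎

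## 4. Proofs of the main results

A spectrum $\Lambda$ of $\mathcal L_A\times\nu$ gives an extension space over $A$, as follows. Take $\mathcal H=L^2(\nu)$ and consider
$$f(x)=\sum_{(u,v)\in\Lambda}c_{u,v}\,e_u(x)\,e_v,\qquad c\in\ell^2(\Lambda). \tag{9}$$
For finite sums, orthogonality gives
$$\int_{A+z}|f|^2=\operatorname{vol}(A)\,\nu(\mathbb R^m)\sum|c_{u,v}|^2\qquad\text{for every }z.$$
So the series (9) converge in $L^2_{\rm loc}$ and form a translation-invariant space. The finite sums are continuous and dense in it. Restriction to $A$ is bijective because $\Lambda$ is a spectrum.

### Proof of Theorem 2

For $u\in\mathbb R^n$, let $\mathcal H_u$ be the closed span of $\{e_v:(u,v)\in\Lambda\}$ in $L^2(\nu)$.

Suppose that $\Lambda$ is a spectrum. Then the exponentials spanning a given $\mathcal H_u$ are mutually orthogonal. By Theorem 5 and polarization, for $(u,v),(u',v')\in\Lambda$ the function
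$$x\mapsto e_{u-u'}(x)\,\langle e_v,e_{v'}\rangle_{L^2(\nu)}$$
is $L$-periodic. Hence
$$\mathcal H_u\perp\mathcal H_{u'}\qquad\text{whenever }u-u'\notin L^*. \tag{10}$$

Let $\mathcal M_u$ be the closed span of the spaces $\mathcal H_{u+k}$, $k\in L^*$. By (10) and the completeness of $\Lambda$,
$$L^2(\nu)=\bigoplus_{u\in\Theta}\mathcal M_u.$$
If $h\in\mathcal M_u$ is orthogonal to $\mathcal H_u$, then $e_u\otimes h$ is orthogonal to $e_{u'}\otimes\mathcal H_{u'}$ for every $u'$. For $u'=u$ this holds by the choice of $h$. For $u'-u\in L^*\setminus\{0\}$ it holds by orthogonality in $L^2(P)$. For all other $u'$ it holds by (10).

Completeness gives $h=0$. So $\mathcal M_u=\mathcal H_u$, and the family in the theorem is an orthogonal basis.

Conversely, suppose that the condition holds for every $\Theta$. Changing the representative of a single coset shows that $\mathcal H_u$ depends only on $u+L^*$. Since $u+L^*$ is a spectrum of $P$,
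$$L^2(P)\otimes L^2(\nu)=\bigoplus_{u\in\Theta}\ \bigoplus_{k\in L^*}e_{u+k}\otimes\mathcal H_{u+k}.$$
The exponentials spanning each $\mathcal H_{u+k}$ are orthogonal, so $\Lambda$ is a spectrum. ∎

### Proof of Theorem 1

Only the "only if" part needs proof. Assume that $\mathcal L_A\times\nu$ is spectral.

We first show that $A$ tiles, by the weak tiling method of [LM]. We use the following result [KLM, Theorem 1.4]: *if $C$ is a convex body and $\mathbf 1_C*\mu'=\mathbf 1_{\mathbb R^n\setminus C}$ almost everywhere for some positive locally finite measure $\mu'$, then $C$ is a polytope which tiles by translations.*

We may assume $0\in\operatorname{int}A$. In the extension space (9), choose $f_j$ of norm one whose restriction to $A$ is supported in the ball of radius $1/j$ about $0$. The measures $\mu_j=|f_j|^2\,dx$ satisfy $\mu_j(A+z)=1$ for all $z$. They are therefore locally uniformly bounded, and a subsequence converges vaguely to a positive measure $\mu$ with $\mu(\{0\})\ge1$.

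For $\varphi\in C_c(\mathbb R^n)$ we have, along this subsequence,
$$\int\varphi(z)\,\mu(A+z)\,dz=\int\varphi*\mathbf 1_A\,d\mu=\lim_j\int\varphi*\mathbf 1_A\,d\mu_j=\int\varphi .$$
Thus $\mathbf 1_{-A}*\mu=1$ almost everywhere. The quoted result, with $C=-A$ and $\mu'=\mu-\delta_0$, shows that $A$ tiles by translations.

Since $A$ is admissible, an affine change of the first variable makes $A$ the Voronoi cell of a lattice $L$. In particular $A$ is spectral. Write $L$ as an orthogonal sum of indecomposable lattices $L_1,\dots,L_k$. In suitable orthonormal coordinates, $A=P_1\times\dots\times P_k$, where $P_i$ is the Voronoi cell of $L_i$ in its span.

Theorem 2, applied to $P_1$, shows that $\mathcal L_{P_2}\times\dots\times\mathcal L_{P_k}\times\nu$ is spectral. After $k$ such steps we find that $\nu$ is spectral. The statement about sets is the case $\nu=\mathcal L_B$. ∎

### Proof of Corollary 3

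Let $\Lambda$ be a spectrum of $P$, and apply Theorem 2 to $\Lambda\times\{0\}$ and $\nu=\delta_0$. Every set of representatives of $\mathbb R^n/L^*$ then contains exactly one point of $\Lambda$. So $\Lambda$ is a coset of $L^*$.

Now let $P+T$ be a tiling, and take $\mathcal H=\ell^2(T)$. The functions
$$f(x)=(\varphi(x+\tau))_{\tau\in T},\qquad\varphi\in L^2(\mathbb R^n),$$
form an extension space over $P$. Here $\|f\|=\|\varphi\|_2$, and $f$ is continuous when $\varphi\in C_c(\mathbb R^n)$.

By Theorem 5, $\sum_{\tau\in T}|\varphi(x+\tau)|^2$ is $L$-periodic for every $\varphi\in C_c(\mathbb R^n)$. Hence $T+L=T$. A single coset of $L$ already gives a tiling, so $T$ is a single coset. ∎
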